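# Minimax rates for the interference error of the Neyman estimator on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan, Pillai and Volfovsky gave a design under which interference adds mean squared error $O(1/\delta)$ to the difference in means, on a graph with $N$ vertices and minimum degree $\delta$. In their model we find the optimal rate over all designs for every $\delta\ge N^{4/9}$. We also construct a design with error $O(N^{-9/8}\log N)$ on every graph, so interference becomes negligible on the $N^{-1/2}$ scale without any degree condition. For smooth interference the optimal rate is $\min\{N^{-3/2},\delta^{-2}\}$ for all $\delta$. Finally, every graph has a quasi-coloring within $O(N^{-2/5})$ of perfect.

## 1. Setting and results

### The model

We use the symmetric interference model of [JPV]. Fix integers $0<p<r$, and put $\pi=p/r$ and $q=\pi(1-\pi)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$.

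Let $G$ be a graph on a set $V$ of $N$ vertices, with $r\mid N$ and no isolated vertices. Write $\Gamma(v)$ for the neighborhood of $v$, $d_v$ for its degree, and $\Delta$ for the maximum degree. An *assignment* is a vector $z\in\{0,1\}^V$ with exactly $\pi N$ ones. A *design* is a distribution on assignments. Put
$$Y_v=z_v-\pi,\qquad s_v=\frac{d_v}{\Delta},\qquad \rho_v=\frac1{d_v}\sum_{u\in\Gamma(v)}z_u .$$
The outcomes are $y_v=x_v+z_v\tau_v+F(s_v,\rho_v)$, where $x$, $\tau$ and $F$ are fixed and unknown. Let $\hat\tau$ be the difference between the treated and control means, and $\bar\tau$ the average of the $\tau_v$. Then
$$\hat\tau-\bar\tau=\frac1{qN}\sum_vY_v\big(x_v+(1-\pi)\tau_v\big)+\xi_F,\tag{1}$$
where
$$\xi_F=\frac{\Phi_F}{qN},\qquad \Phi_F=\sum_vY_vF(s_v,\rho_v).$$
The first term in (1) is the error without interference, and $\xi_F$ is the *interference error*.

We consider two classes of functions $F(s,t)$ on $[0,1]^2$.

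- $\mathcal L$ consists of the functions that are 1-Lipschitz for the $\ell_1$ metric.
- $\mathcal S\subset\mathcal L$ consists of the $C^4$ functions with $|\partial_s^i\partial_t^jF|\le1$ for $i\le1$, $j\le3$. Three bounded derivatives in $t$ are also assumed in [LW, PW].

A 1-Lipschitz function on a subset of the square extends to the square. So $\mathcal L$ is the class of [JPV] with $K_1=K_2=1$, and other positive $K_1,K_2$ change only the constants. Their normalization $F(s_v,0)=0$ is not needed for our upper bounds, and it holds in our lower bounds on the risk.

The Wasserstein distance of $z$ from a perfect quasi-coloring, in the sense of [JPV], is $W(z)=\sup_{F\in\mathcal L}|\xi_F(z)|$. For an integer $1\le\delta<N$, define the minimax risk
$$R_{\mathcal C}(N,\delta)=\max_{G:\ \min_v d_v\ge\delta}\ \inf_{\text{designs}}\ \sup_{F\in\mathcal C}\ \mathbb E\,\xi_F^2 .$$

### Previous results

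The main theorem of [JPV] (Theorem 6.3 in the arXiv version) gives a design with
$$(\mathbb EW^2)^{1/2}\lesssim\delta^{-1/2},\qquad|\mathbb E\xi_F|\lesssim\delta^{-1},\qquad\mathbb E\xi_F^2\lesssim\delta^{-1}\qquad(F\in\mathcal L).$$
A second design gives $\mathbb E\xi_F^2\lesssim\Delta^2/(N\delta)$ (their Proposition 6.9).

Later work obtains root-$N$ estimation of direct effects in more general outcome models. This covers bounded degrees [SAH], weak pairwise interference [S], graphon models [LW] and convergent graph sequences [PW]. Rerandomization has been used to reduce the variance by balancing chosen covariates [YLL], including assignment-dependent ones [ZWL]. The minimax theories of [KHS, KA] concern bounded or moment-bounded outcomes with no common Lipschitz response.

To my knowledge, no earlier result gives $\mathbb E\xi_F^2=o(1/N)$ or $W=o(1)$ on all graphs, or determines $R_{\mathcal L}$ or $R_{\mathcal S}$. Complete randomization does not achieve $o(1/N)$. On a perfect matching with $F=t$, we have $\Phi_F=2\sum_{uv\in E}Y_uY_v$, which has variance of order $N$.

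### New results

Put $\mu=\min\{N^{-3/2},\delta^{-2}\}$.

**Theorem 1 (Lipschitz interference).**

(a) For all $\delta$, $\ R_{\mathcal L}(N,\delta)\lesssim (N\delta)^{-1}+\mu$.

(b) This is optimal for $\delta\ge N^{4/9}$. That is,
$$R_{\mathcal L}(N,\delta)\asymp\begin{cases}(N\delta)^{-1},&N^{4/9}\le\delta\le N^{1/2},\\ N^{-3/2},&N^{1/2}\le\delta\le N^{3/4},\\ \delta^{-2},&N^{3/4}\le\delta<N.\end{cases}$$

(c) For all $\delta$, $\ R_{\mathcal L}(N,\delta)\lesssim N^{-9/8}\log N$.

**Theorem 2 (smooth interference).** For all $\delta$, $\ R_{\mathcal S}(N,\delta)\asymp\min\{N^{-3/2},\delta^{-2}\}$.

**Theorem 3 (quasi-colorings and bias).** The design of Theorem 1(a) satisfies
$$(\mathbb EW^2)^{1/2}\lesssim\min\{N^{-2/5},N^{-1/3}\delta^{-1/6}\},\qquad\sup_{F\in\mathcal L}|\mathbb E\xi_F|\lesssim\min\{N^{-3/4},\delta^{-1}\}.$$
For each $N$ there is a graph on which every assignment has $W\gtrsim N^{-1/2}$.

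Thus all three bounds in the main theorem of [JPV] are improved. Every design we construct also satisfies
$$\mathbb E\exp\Big(\sum_v\theta_vY_v\Big)\le\exp\Big(C_r\sum_v\theta_v^2\Big)\qquad(\theta\in\mathbb R^V).\tag{2}$$
So each vertex is treated with probability $\pi$. The first term of (1) has mean zero and variance $O(\sigma^2/N)$, where $\sigma^2$ is the population variance of $x_v+(1-\pi)\tau_v$. The gains therefore do not worsen the rate of the ordinary sampling error.

## 2. Blocks

As in [JPV], we partition $V$ into *blocks* of $r$ vertices of similar degree and treat exactly $p$ vertices in each block. We also make sure that the blocks contain few edges. Let $B(v)$ be the block of $v$, and put
$$\beta=\sum_v\frac{|\Gamma(v)\cap B(v)|}{d_v}.$$
Fix an integer $J\ge1$ and put $J'=J+\lfloor\log_2\Delta\rfloor+1$.

**Lemma 4.** There is a partition into *regular* and *leftover* blocks with the following properties.

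1. Both $\lfloor Js_v\rfloor$ and $\lfloor\log_2d_v\rfloor$ are constant on each regular block.
2. There are at most $J'$ leftover blocks, and their ranges $\max_Bs_v-\min_Bs_v$ sum to at most 1.
3. $\beta\lesssim\min\{J',N/\delta\}$.

*Proof.* Group the vertices into classes by the pair $(\lfloor Js_v\rfloor,\lfloor\log_2d_v\rfloor)$. Both entries are nondecreasing in $d_v$, so there are at most $J'$ classes. Remove fewer than $r$ vertices from each class to make its size divisible by $r$. Sort the removed vertices by degree and cut them into consecutive leftover blocks. Partition the rest of each class uniformly at random into regular blocks.

A class with $n\ge r$ remaining vertices contributes at most $n(r-1)/(n-1)\le r$ to $\mathbb E\beta$. Each removed vertex contributes at most 1. So some outcome has $\beta\le2rJ'$. The bound $\beta\le rN/\delta$ always holds. ∎

Fix such a partition. Define
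$$\tilde\rho_v=\pi+\frac1{d_v}\sum_{u\in\Gamma(v)\setminus B(v)}Y_u\in[0,1],\qquad g_v=F(s_v,\tilde\rho_v)-F(s_v,\pi),$$
$$\Lambda_F=\sum_vY_vF(s_v,\pi),\qquad\Psi_F(U)=\sum_{v\in U}Y_vg_v .$$
Then $g_v$ does not depend on the assignment of $B(v)$. For every $F\in\mathcal L$,
$$|\Phi_F-\Lambda_F-\Psi_F(V)|\le\beta.\tag{3}$$

Since $Y$ sums to zero on each block, we may subtract a constant from $F(s_v,\pi)$ on each block without changing $\Lambda_F$. Hence (2) and Lemma 4 give
$$\mathbb E\Lambda_F^2\lesssim N/J^2+1.\tag{4}$$

Let $\mathsf E_B$ be the operator that averages a function of $z$ over the $\binom rp$ assignments of $B$, and put $\nabla_B=I-\mathsf E_B$.

## 3. Independent blocks

In this section the blocks are assigned independently and uniformly. Then (2) follows from Hoeffding's lemma, and $\mathbb E(\tilde\rho_v-\pi)^2\le r/d_v$.

The next lemma is a discrete form of the Skorokhod isometry. Similar arguments are used in the theory of algorithmic stability [FV].

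**Lemma 5.** Let $\psi_v$, $v\in U$, be Hilbert-space-valued functions of $z$, with $\psi_v$ not depending on $B(v)$. Then
$$\mathbb E\Big\|\sum_{v\in U}Y_v\psi_v\Big\|^2\le r\sum_{v\in U}\Big(\mathbb E\|\psi_v\|^2+\sum_B\mathbb E\|\nabla_B\psi_v\|^2\Big).$$

*Proof.* Put $h_B=\sum_{v\in B\cap U}Y_v\psi_v$, so that $\nabla_Bh_B=h_B$. The $\nabla_B$ are commuting orthogonal projections. Therefore
$$\mathbb E\langle h_B,h_{B'}\rangle=\mathbb E\langle\nabla_{B'}h_B,\nabla_Bh_{B'}\rangle\le\tfrac12\mathbb E\|\nabla_{B'}h_B\|^2+\tfrac12\mathbb E\|\nabla_Bh_{B'}\|^2 .$$
For $B'\ne B$ we have $\nabla_{B'}h_B=\sum_{v\in B\cap U}Y_v\nabla_{B'}\psi_v$. Sum over $B,B'$ and apply Cauchy–Schwarz within each block. ∎

For $F\in\mathcal L$ we have $\mathbb Eg_v^2\le r/d_v$ and $|\nabla_Bg_v|\le r/d_v$. At most $d_v$ blocks affect $g_v$. Hence
$$\mathbb E\Psi_F(U)=0,\qquad\mathbb E\Psi_F(U)^2\lesssim\sum_{v\in U}\frac1{d_v}.\tag{5}$$

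**Proof of Theorem 1(a).** Take $J=\lceil N^{1/4}\rceil$ if $\delta\le N^{3/4}$, and $J=\lceil N^{1/2}\rceil$ otherwise. In both cases $\beta^2+N/J^2+1\lesssim N^2\mu$. By (3), (4) and (5), $\mathbb E\Phi_F^2\lesssim N/\delta+N^2\mu$. ∎

**Proof of Theorem 3.** The bias bound follows from $|\mathbb E\Phi_F|\le\beta$.

To bound $W$, we bound the terms of (3) uniformly in $F$. First,
$$\sup_{F\in\mathcal L}|\Lambda_F|\le\int_0^1\Big|\sum_{v:\,s_v>s}Y_v\Big|\,ds,$$
and the right side has $L^2$ norm $O(\sqrt N)$.

Next fix an integer $m\ge1$ and let $V_i=\{v:\lceil ms_v\rceil=i\}$. For nonempty $V_i$, let $\delta_i$ be its smallest degree. Put $\psi_v=\mathbf 1_{[0,\tilde\rho_v]}-\mathbf 1_{[0,\pi]}$. Replacing $s_v$ by $i/m$ on $V_i$ and integrating $\partial_tF$ gives
$$\sup_{F\in\mathcal L}|\Psi_F(V)|\le\frac{2N}m+\sum_i\int_0^1\Big|\sum_{v\in V_i}Y_v\psi_v(t)\Big|\,dt .$$

For the $i$th term, work in $L^2(w\,dt)$ with $w(t)=1+\delta_i(t-\pi)^2$. For $v\in V_i$,
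$$\|\psi_v\|^2\le1+\delta_i(\tilde\rho_v-\pi)^2,\qquad\|\nabla_B\psi_v\|^2\le\frac r{d_v}\Big(1+\delta_i\big(|\tilde\rho_v-\pi|+r/d_v\big)^2\Big).$$
Since $\delta_i\le d_v$, Lemma 5 gives $\mathbb E\|\sum_{V_i}Y_v\psi_v\|^2\lesssim|V_i|$. Also $\int_0^1dt/w\le4\delta_i^{-1/2}$. By Cauchy–Schwarz, the $i$th integral has $L^2$ norm $O(|V_i|^{1/2}\delta_i^{-1/4})$.

The $\delta_i$ are at most $m$ distinct integers, each at least $\delta$. So $\sum_i\delta_i^{-1/2}\le2m/\sqrt{\max\{m,\delta\}}$. Another application of Cauchy–Schwarz yields
$$N(\mathbb EW^2)^{1/2}\lesssim\sqrt N+\frac Nm+\frac{\sqrt{Nm}}{\max\{m,\delta\}^{1/4}} .$$
Put $\bar\delta=\max\{\delta,N^{2/5}\}$ and $m=\lceil N^{1/3}\bar\delta^{1/6}\rceil$. Then $\max\{m,\delta\}\ge\bar\delta$, and the right side is $O(N^{2/3}\bar\delta^{-1/6})$, as claimed.

For the lower bound, take disjoint cliques of sizes $2,3,\dots,k$, with $k$ maximal, and add the remaining vertices to the last clique. Then $\Delta\lesssim\sqrt N$. No point $(s_v,\rho_v)$ is shared by a treated and a control vertex, and distinct points are at distance at least $1/\Delta$. So $F(s_v,\rho_v)=\operatorname{sign}(Y_v)/(2\Delta)$ is 1-Lipschitz, and it gives $\xi_F=1/\Delta$. ∎

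## 4. Sequential balancing

By (5), the difficulty lies with vertices of low degree. We assign them in batches. Within a batch, the conditional mean of the error is almost additive over blocks, so its increments can be cancelled by vector balancing.

### 4.1 The balancing step

We use the Gram–Schmidt walk. Its use in experimental design, including the appending of coordinate vectors to retain a bound like (2), is due to [HSSZ].

**Theorem** ([BDGL, Theorem 1.4], in 0/1 form). *There is an absolute constant $C_0$ with the following property. For Euclidean vectors $w_i$ of norm at most 1 and numbers $p_i\in[0,1]$, there are random $\epsilon_i\in\{0,1\}$ such that*
$$\mathbb E\exp\Big\langle\theta,\sum_i(\epsilon_i-p_i)w_i\Big\rangle\le e^{C_0\|\theta\|^2}\quad\text{for all }\theta.$$

**Lemma 6.** Let $X_1,\dots,X_k$ map $\{1,\dots,m\}$ into the unit ball of a Hilbert space, each with average zero. There are random $a_1,\dots,a_k\in\{1,\dots,m\}$ such that
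$$\mathbb E\exp\Big\langle\theta,\sum_iX_i(a_i)\Big\rangle\le e^{4C_0m\|\theta\|^2}\quad\text{for all }\theta.$$

*Proof.* Use rounds $l=1,\dots,m-1$. In round $l$, apply the theorem to the undecided indices, with $p_i=1/(m-l+1)$ and
$$2w_i=X_i(l)-\operatorname{avg}_{a>l}X_i(a).$$
Set $a_i=l$ if $\epsilon_i=1$. Indices never decided receive the value $m$.

The average of $X_i$ over the values still possible for $a_i$ starts at 0 and ends at $X_i(a_i)$. In each round in which $i$ takes part, it changes by $2(\epsilon_i-p_i)w_i$. Multiply the conditional bounds over the rounds. ∎

### 4.2 The batches

Take $J=\lceil N^{1/4}\rceil$. Let $U$ be the union of the regular blocks and write $\Psi=\Psi_F(U)$. Leftover blocks contribute at most $rJ'$ to $|\Psi_F(V)|$. By (3) and (4), any design on these blocks that satisfies (2) has
$$\mathbb E\Phi_F^2\lesssim\sqrt N+\mathbb E\Psi^2.\tag{6}$$

Let $A,D$ be positive integers, to be chosen later. Put $\kappa=1$ for the class $\mathcal L$ and $\kappa=2$ for $\mathcal S$. A regular block has *level* $d\in\{1,2,4,\dots\}$ if its degrees lie in $[d,2d)$. It is *active* if $d\le D$.

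Fix a level $d\le D$ and put $A_d=\max\{A,2d\}$. Two distinct blocks of level $d$ *conflict* if both meet $\Gamma(v)\cup\{v\}$ for some $v$ with $d_v\le A_d$. Their *weight* is
$$\omega(B,B')=\sum_{\substack{v:\ d_v>A_d\\ \Gamma(v)\text{ meets }B\text{ and }B'}}d_v^{-\kappa}.$$
A block of level $d$ meets at most $2rd$ closed neighborhoods. So it has at most $2rdA_d$ conflicts, and $\sum_{B'}\omega(B,B')\le2rdA_d^{1-\kappa}$.

Color the blocks of level $d$ greedily with $4rdA_d$ colors. Each block has at least $2rdA_d$ colors that create no conflict. Among these, choose one that minimizes the total weight to earlier blocks of that color. This weight is at most $A_d^{-\kappa}$.

The color classes are the *batches*. They are deterministic and contain no conflicts. Summing over all levels,
$$\sum_{\{B,B'\}\text{ in a common batch}}\omega(B,B')\le NA^{-\kappa}.\tag{7}$$

### 4.3 The design

At stage 0, assign all leftover and inactive blocks independently and uniformly. Then assign the batches $j=1,2,\dots$ one at a time, in nonincreasing order of level, as follows.

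Let $M_j$ be the result of applying $\mathsf E_B$ to $\Psi$ for every block $B$ unassigned after stage $j$. The last $M_j$ equals $\Psi$. For $B$ in batch $j$, put
$$X_B=\overline{\nabla_B\Psi},$$
where the bar averages over all blocks other than $B$ that are unassigned before stage $j$. Given the past, $X_B$ is a function of $z_B$ with average zero. Its values are linear functionals of $F$, and they are known to the designer.

In §4.4 we choose, for each class, a Hilbert seminorm with $\|F\|\lesssim1$ on that class. The functionals of finite dual norm $\|\cdot\|_*$ form a Hilbert space. Let
$$L_j=\max_{B\in\text{batch }j}\ \max_{z_B}\|X_B(z_B)\|_* .$$
This is determined by the past. Assign batch $j$ by applying Lemma 6 to the maps
$$z_B\mapsto2^{-1/2}\big(X_B(z_B)/L_j,\ r^{-1/2}Y\mathbf 1_B\big).$$
Here the second component lies in $\mathbb R^V$, and $0/0=0$. The design does not depend on $F$.

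Iterating the bound of Lemma 6 for the second component proves (2). The bound for the first component shows that, given the past, $\sum_BX_B(F)$ has mean zero and second moment $O(L_j^2)$.

**Lemma 7.** For every $F$ in the class,
$$\mathbb E\Psi^2\lesssim\frac ND+\frac{N^2}{A^{2\kappa}}+\sum_j\mathbb EL_j^2 .$$

*Proof.* Active vertices contribute nothing to $M_0$, because $\mathsf E_{B(v)}(Y_vg_v)=0$. The other vertices of $U$ have degree greater than $D$. Jensen's inequality and (5) give $\mathbb EM_0^2\lesssim N/D$.

Number the blocks of batch $j$ as $B_1,\dots,B_k$, and abbreviate their operators to $\mathsf E_i,\nabla_i$. Telescoping gives
$$M_j-M_{j-1}=\sum_i\mathsf E_{i+1}\cdots\mathsf E_k\nabla_iM_j .$$
Applying $\mathsf E_1\cdots\mathsf E_{i-1}$ to the $i$th term produces $X_{B_i}$. Also
$$I-\mathsf E_1\cdots\mathsf E_{i-1}=\sum_{l<i}\mathsf E_{l+1}\cdots\mathsf E_{i-1}\nabla_l .$$
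Averaging does not increase the supremum norm, so pointwise
$$\Big|M_j-M_{j-1}-\sum_iX_{B_i}\Big|\le\sum_{l<i}\sup_z|\nabla_l\nabla_i\Psi| .$$

A term $Y_vg_v$ survives $\nabla_l\nabla_i$ only if both blocks meet $\Gamma(v)\cup\{v\}$. As they do not conflict, $d_v>A_d\ge2d$, where $d$ is the level of the batch. In particular $v$ lies in neither block. Changing one block moves $\tilde\rho_v$ by at most $r/d_v$. So the mixed difference of $g_v$ is at most $2r/d_v$ for $F\in\mathcal L$, and at most $r^2/d_v^2$ for $F\in\mathcal S$.

Thus $\sup|\nabla_l\nabla_i\Psi|\lesssim\omega(B_l,B_i)$. By (7),
$$\Psi=M_0+\sum_j\sum_{B\in\text{batch }j}X_B(F)+O(NA^{-\kappa}).$$
The inner sums are martingale differences under the design, which proves the lemma. ∎

### 4.4 The size of the increments

Fix a batch of level $d$ and a block $B$ in it. Let $P$ be the set of vertices of $U$ that were assigned before this batch and have a neighbor in $B$. The set $P$ is deterministic and $|P|\le2rd$. By the order of the stages, $d_v\ge d$ for all $v\in P$.

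The terms of $\Psi$ from other unassigned vertices average to zero. Hence
$$X_B=\sum_{v\in B}Y_v\,\overline{g_v}+\sum_{v\in P}Y_v\,\overline{\nabla_Bg_v}.\tag{8}$$

Put $\zeta_v=1+d_v^{-1/2}|\sum_uY_u|$, where the sum is over the previously assigned $u\in\Gamma(v)\setminus B(v)$. The blocks averaged by the bar contribute variance at most $r/d_v$ to $\tilde\rho_v$. So, for every $z_B$,
$$\overline{|\tilde\rho_v-\pi|}\lesssim\zeta_v\,d_v^{-1/2}.\tag{9}$$

By (2), $\mathbb E\zeta_v^{10}\lesssim1$ and $\mathbb E\max_v\zeta_v^2\lesssim\log N$. For deterministic vectors $h_v$ in a Hilbert space, (2) also gives
$$\Big(\mathbb E\Big\|\sum_vY_vh_v\Big\|^{10}\Big)^{1/5}\lesssim\sum_v\|h_v\|^2.\tag{10}$$
To see this, expand the squared norm in an orthonormal basis and use the triangle inequality in $L^5$.

**Proof of the upper bound in Theorem 2.** For $\delta\ge N^{3/4}$ use Theorem 1(a). It remains to obtain $N^{-3/2}$ on every graph. Take
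$$\|F\|^2=\sum_{i\le1,\ l\le3}\int_{[0,1]^2}(\partial_s^i\partial_t^lF)^2,$$
which is at most 8 on $\mathcal S$. Applying $|u(x)|\le\int_0^1(|u|+|u'|)$ in each variable gives $\sup|\partial_t^lF|\le2\|F\|$ for $l\le2$.

So the functional $e_v:F\mapsto\partial_tF(s_v,\pi)$ has $\|e_v\|_*\le2$, and $\|g_v\|_*\le2|\tilde\rho_v-\pi|$. For $v\in P$, the mean value theorem gives
$$\Big\|\nabla_Bg_v-\frac{e_v}{d_v}\sum_{u\in\Gamma(v)\cap B}Y_u\Big\|_*\lesssim\frac1{d_v}\Big(|\tilde\rho_v-\pi|+\frac1{d_v}\Big).$$
Substituting in (8) and using (9),
$$\max_{z_B}\|X_B\|_*\lesssim d^{-1/2}\sum_{v\in B}\zeta_v+d^{-3/2}\sum_{v\in P}\zeta_v+\sum_{u\in B}\Big\|\sum_{v\in P\cap\Gamma(u)}\frac{Y_ve_v}{d_v}\Big\|_* .$$
Each of the three terms has $L^{10}$ norm $O(d^{-1/2})$, the last by (10). A batch of $k_j$ blocks therefore has $\mathbb EL_j^2\le(\mathbb EL_j^{10})^{1/5}\lesssim k_j^{1/5}/d$.

Level $d$ has at most $4rdA_d$ batches and at most $N$ blocks. By Hölder's inequality, summing over powers of two,
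$$\sum_j\mathbb EL_j^2\lesssim\sum_{d\le D}\frac{(dA_d)^{4/5}N^{1/5}}d\lesssim N^{1/5}\big(A^{4/5}+D^{3/5}\big).$$
Choose $D=\lceil N^{1/2}\rceil$ and $A=\lceil N^{3/8}\rceil$. Every term in Lemma 7 is then $O(\sqrt N)$. By (6), $\mathbb E\xi_F^2\lesssim N^{-3/2}$. ∎

**Proof of Theorem 1(c).** Put $\lambda_k=\min\{D^{-1},D^{1/2}k^{-3/2}\}$ and take
$$\|F\|^2=\sum_{k=1}^{\Delta}\lambda_k\int_0^1\frac{\sqrt k\,\big(\partial_tF(k/\Delta,t)\big)^2}{1+k(t-\pi)^2}\,dt .$$
Since $\sum_k\lambda_k\le3$, this is at most 12 on $\mathcal L$. By Cauchy–Schwarz, the functional $F\mapsto F(k/\Delta,t)-F(k/\Delta,t')$ has squared dual norm at most
$$\lambda_k^{-1}k^{-1/2}\,|t-t'|\,\big(1+k\max\{|t-\pi|,|t'-\pi|\}^2\big).$$

Apply this with $k=d_v$. For $v\in B$ we have $k\le2D$, so $\lambda_k^{-1}\le3D$. For $v\in P$ we have $k\ge d$ and $|t-t'|\le r/k$, and $\lambda_k^{-1}k^{-3/2}\le Dd^{-3/2}$. With (9), this gives
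$$\|\overline{g_v}\|_*\lesssim D^{1/2}\zeta_v\quad(v\in B),\qquad\|\overline{\nabla_Bg_v}\|_*\lesssim D^{1/2}d^{-3/4}\zeta_v\quad(v\in P).$$
By (8), $L_j^2\lesssim D\sqrt d\,\max_v\zeta_v^2$. Hence
$$\sum_j\mathbb EL_j^2\lesssim\sum_{d\le D}dA_d\cdot D\sqrt d\,\log N\lesssim(A+D)D^{5/2}\log N.$$
Choose $D=\lceil N^{1/8}\rceil$ and $A=\lceil N^{9/16}\rceil$. Lemma 7 and (6) give $\mathbb E\Phi_F^2\lesssim N^{7/8}\log N$. ∎

## 5. Lower bounds

On the complete graph with $F=t$, every assignment has $\xi_F=-1/(N-1)$. So both risks are at least $N^{-2}$, and we may assume that $N$ is large in terms of $r$.

We construct a graph and a random $F$ in the class such that $\Phi_t(z)^2+\mathbb E_F\Phi_F(z)^2$ is large for *every* assignment $z$. Here $\Phi_t$ refers to the function $(s,t)\mapsto t$, which lies in $\mathcal S$. Averaging over $z$ then bounds the risk of every design from below.

### 5.1 Unions of cliques

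Let $n,\ell,b$ be positive integers with
$$n\ge4/q,\qquad\ell\le n,\qquad3n<N\le bn^2/\ell.\tag{11}$$
List the sizes $n,n+\ell,n+2\ell,\dots$ that are at most $2n$, each repeated $b$ times. Their total is at least $N$. While more than $5n$ vertices remain, form a clique of the next listed size. The remaining vertices form one last clique, whose size lies in $(3n,5n]$.

The resulting graph is a disjoint union of $\nu$ cliques, where $N/(5n)\le\nu\le N/n$. All sizes lie in $[n,5n]$. Each size occurs at most $b$ times. Cliques of different sizes have $s$-coordinates at least $\ell/(5n)$ apart.

Fix an assignment. For a clique $K$, let $n_K$ be its size, $s_K$ its $s$-coordinate, and $k_K$ its number of treated vertices. Put $S_K=k_K-\pi n_K$, so that $\sum_KS_K=0$.

Suppose that $F(s_K,t)=t\,h(a)$ at the points $t=a/(n_K-1)$, for some function $h$ on the integers. Treated vertices of $K$ have $a=k_K-1$, and controls have $a=k_K$. So $K$ contributes to $\Phi_F$ the amount
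$$\gamma_K\,h(k_K-1)-\alpha_K\big(h(k_K)-h(k_K-1)\big),\tag{12}$$
where
$$\gamma_K=\frac{k_K(S_K-1+\pi)}{n_K-1},\qquad\alpha_K=\frac{\pi k_K(n_K-k_K)}{n_K-1}\ge0 .$$

The next lemma says that cancelling linear interference forces the cliques to be about as unbalanced as under coin tossing.

**Lemma 8.** Every assignment satisfies $|\Phi_t|\ge q\nu/4$, or else
$$qN/30\le\sum_KS_K^2\le10N.\tag{13}$$

*Proof.* Use (12) with $h=1$, together with $\sum_KS_K=0$:
$$\Phi_t=\sum_K(\gamma_K-\pi S_K)=\sum_K\frac{S_K^2+(2\pi-1)S_K-qn_K}{n_K-1}.$$
Write $\Sigma=\sum_KS_K^2$. From $|S_K|\le(S_K^2+1)/2$ and $n/2\le n_K-1\le5n$ we get
$$\frac\Sigma{10n}-\frac\nu n-\frac\nu2\le\Phi_t\le\frac{3\Sigma}n+\frac\nu n-q\nu .$$
If $|\Phi_t|<q\nu/4$, then $n\ge4/q$ gives $q\nu n/6\le\Sigma\le10\nu n$. This implies (13). ∎

### 5.2 The lower bound in Theorem 2

Put $n=\max\{\delta+1,\lceil N^{3/4}\rceil\}$, so that $\mu\asymp n^{-2}$. If $3n\ge N$, the bound $N^{-2}$ suffices. Otherwise take $b=1$ and $\ell=\lfloor n^2/N\rfloor$, which satisfy (11).

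The points $s_K$ are at least $\ell/(5n)$ apart. Using disjoint smooth bumps, choose a random function $c$ with $|c|,|c'|\le1$ and $c(s_K)=\pm\ell/(20n)$, with independent uniform signs. Then $F(s,t)=t\,c(s)$ lies in $\mathcal S$. By (12),
$$\mathbb E_F\Phi_F^2=\Big(\frac\ell{20n}\Big)^2\sum_K\gamma_K^2 .$$

If (13) fails, then $\Phi_t^2\gtrsim(N/n)^2$ by Lemma 8. If (13) holds, then $|S_K|\le\sqrt{10N}\le\pi n/2$, so $k_K/(n_K-1)\ge\pi/2$. Therefore
$$\sum_K\gamma_K^2\ge\frac{\pi^2}4\sum_K\big(S_K^2/2-1\big)\gtrsim N,$$
and $\mathbb E_F\Phi_F^2\gtrsim n^2/N\ge(N/n)^2$.

In both cases $\Phi_t^2+\mathbb E_F\Phi_F^2\gtrsim(N/n)^2$. Thus $R_{\mathcal L}\ge R_{\mathcal S}\gtrsim\mu$. ∎

### 5.3 Proof of Theorem 1(b)

For $\delta\ge N^{1/2}$ we have $(N\delta)^{-1}\le\mu$, so §5.2 suffices. Let $N^{4/9}\le\delta\le N^{1/2}$.

Let $\varepsilon=\varepsilon(r)\in(0,1)$ be a small constant, fixed below. Choose the least integer $m\ge2$ with $\varepsilon m^{9/4}\ge2$, and put
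$$n=m\delta,\qquad\ell=\lfloor\varepsilon n^{1/4}\rfloor,\qquad b=\ell^2 .$$
For large $N$ we have $bn^2/\ell\ge\varepsilon n^{9/4}/2\ge N$, and (11) holds.

Independently for each degree $d$ in the graph, take a uniformly random angle $\theta_d$ and a two-sided simple random walk $T_d$. Define
$$h_d(a)=\ell\sin\big(\theta_d+T_d(a)/\ell\big),\qquad F\Big(\frac d\Delta,\frac ad\Big)=\frac ad\cdot\frac{h_d(a)}{10n}\quad(0\le a\le d).$$
For fixed $d$, consecutive values of $F$ differ by at most $\ell/(10nd)+1/(10n)\le1/d$. Values at different degrees differ by at most $\ell/(5n)$. So $F$ extends to a member of $\mathcal L$.

The process $h_d$ has mean zero and covariance $\frac12\ell^2\varrho^{|a-a'|}$, where $\varrho=\cos(1/\ell)$. Its increments have variance $\ell^2(1-\varrho)\ge11/24$. At lag $j\ge1$ they have covariance
$$-\tfrac12\ell^2\varrho^{j-1}(1-\varrho)^2\ge-\frac1{8\ell^2}.$$
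At most $\ell^2$ cliques have degree $d$. With sums over these cliques,
$$\mathbb E\Big(\sum\alpha_K\big(h_d(k_K)-h_d(k_K-1)\big)\Big)^2\ge\frac{11}{24}\sum\alpha_K^2-\frac{(\sum\alpha_K)^2}{8\ell^2}\ge\frac13\sum\alpha_K^2,$$
$$\mathbb E\Big(\sum\gamma_Kh_d(k_K-1)\Big)^2\le\ell^4\sum\gamma_K^2 .$$
Now use (12), independence across degrees, and $(x-y)^2\ge x^2/2-y^2$. This gives
$$(10n)^2\,\mathbb E_F\Phi_F^2\ge\frac16\sum_K\alpha_K^2-\varepsilon^4n\sum_K\gamma_K^2.\tag{14}$$

Suppose (13) holds. Then $\sum_K\gamma_K^2\le4\sum_K(|S_K|+1)^2\le88N$. At most $40N/(qn)^2\le\nu/2$ cliques have $|S_K|>qn/2$. Every other clique has $\alpha_K\ge\pi qn/4$. Hence $\sum_K\alpha_K^2\ge c_1Nn$, where $c_1>0$ depends only on $r$. Fix $\varepsilon$ with $88\varepsilon^4\le c_1/12$. Then (14) gives $\mathbb E_F\Phi_F^2\gtrsim N/n$.

If (13) fails, then $\Phi_t^2\gtrsim\nu^2\gtrsim N/n$. So $R_{\mathcal L}\gtrsim(Nn)^{-1}\asymp(N\delta)^{-1}$. ∎

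## 6. What remains open

Two rates are not determined here. For Lipschitz interference and $\delta<N^{4/9}$, Theorem 1 and monotonicity in $\delta$ give only
$$N^{-13/9}\lesssim R_{\mathcal L}(N,\delta)\lesssim\min\{(N\delta)^{-1},\,N^{-9/8}\log N\}.$$
For quasi-colorings, the order of $\max_G\min_zW(z)$ lies between $N^{-1/2}$ and $N^{-2/5}$.
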